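\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hutchinson invariant sets in arbitrary order]{Linear differential operators of arbitrary order and their continuously Hutchinson invariant sets}
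\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar determined which first order differential operators with polynomial coefficients have a continuously Hutchinson invariant set other than $\bC$, and which have a compact one. They asked for an extension to higher order. We obtain both classifications for every order. Apart from one-term and Euler type operators, only two families can occur, and each is controlled by a single rational vector field. Compact invariant sets are detected by explicit conditions on the coefficients. The criterion for non-trivial sets involves a strip of trajectories whose sides bend outwards, and we prove that it cannot be replaced by polynomial equations and inequalities in the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
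Let $T$ be a linear differential operator with polynomial coefficients. The inverse P\'olya--Schur problem of \cite{ABS} asks for the closed sets $S\subset\bC$ such that $T$ preserves the property of having all roots in $S$. If $T$ is applied only to powers $(z-u)^t$ with $u\in S$, this becomes a question in dynamics. Each exponent $t$ defines a multivalued map sending $u$ to the roots of $T[(z-u)^t]$. The set $S$ has to be mapped into itself, as for an iterated function system in the sense of Hutchinson.

For operators of order one and all real $t\ge0$ the question was studied by Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar \cite{AHNST}. Their sequel \cite{AHNST2} describes the boundary of the minimal invariant set, again in order one. The results known to us in higher order concern a fixed integer exponent \cite{AHS,He}, or exponents above a large threshold \cite{ABS}. Here we treat all orders and the full range $t\geq 0$.

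\subsection{Invariant sets for operators of arbitrary order}
Put $D=\frac{d}{dz}$ and consider
\begin{equation}\label{eq:T}
T=\sum_{j=m}^{k}Q_j(z)D^j,\qquad Q_j\in\bC[z],\quad Q_mQ_k\not\equiv0 .
\end{equation}
With $(t)_j=t(t-1)\cdots(t-j+1)$ we have $T[(z-u)^t]=(t)_m(z-u)^{t-k}\Phi(z,u,t)$, where
\[
\Phi(z,u,t)=\sum_{j=m}^{k}(t-m)_{j-m}\,Q_j(z)\,(z-u)^{k-j}.
\]

\begin{definition}
A non-empty closed set $S\subset\bC$ is \emph{continuously Hutchinson invariant} for $T$, or simply \emph{invariant}, if $\Phi(z,u,t)\ne0$ whenever $u\in S$, $z\notin S$ and $t\ge0$. It is \emph{non-trivial} if $S\neq\bC$.
\end{definition}

Thus if $\Phi(\cdot,u,t)$ vanishes identically, every point counts as a root. This is the convention of \cite[\S2.3.3]{AHNST}, under which the following theorem holds; see also \S\ref{sec:outlook}.

\begin{thmA}[\cite{AHNST}]
Let $T=Q_1D+Q_0$ with $Q_0,Q_1$ non-zero and coprime, and let $Q_1/Q_0\sim\lambda z^\gamma$ at infinity. A compact invariant set exists if and only if $\gamma=1$ and either $\deg Q_0\ge1$ and $\Re\lambda\ge0$, or $\deg Q_0=0$ and $\lambda\notin\bR_{<0}$. A non-trivial invariant set exists if and only if these conditions hold or $\gamma\in\{-1,0\}$.
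\end{thmA}

Question II in the Outlook of \cite{AHNST} asks whether the main results of that paper extend to higher order. We solve the following problem, which is that question for Theorem A.

\begin{problem}
Which operators \eqref{eq:T} of order $k\ge2$ have a non-trivial invariant set? Which have a compact one?
\end{problem}

\subsection{Main results}
Two families of operators play a special role. To each member we attach a rational function $R$, regarded as a vector field, and a number $a>0$.

\begin{definition}\label{def:fam}
\emph{Family I} consists of the operators $Q_kD^k+Q_{k-1}D^{k-1}$ with $k\ge2$ and $Q_kQ_{k-1}\not\equiv0$. For these we put
\[
R=Q_k/Q_{k-1},\qquad a=k-1 .
\]
\emph{Family II} consists of the operators $Q_2D^2+Q_1D+Q_0$ such that $Q_1^2=\nu^2Q_0Q_2\not\equiv0$ for a constant $\nu>0$. For these we put
\[
R=Q_1/(\nu Q_0),\qquad a=1/(\nu+2),
\]
so that $T=Q_0\,(R^2D^2+\nu RD+1)$. We say that $T$ is of \emph{ray type} if it belongs to Family I, or to Family II with $\nu\ge2$.
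\end{definition}

\begin{theorem}\label{th:compact}
An operator \eqref{eq:T} of order $k\ge2$ has a compact invariant set if and only if one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
\item $T=Q_kD^k$;
\item $Q_j=c_j(z-\alpha)^{r+j}$ for all $j$, with $\alpha,c_j\in\bC$ and $r\in\mathbb Z$, and the polynomial $\sum_jc_j(t-m)_{j-m}$ has no root $t\ge0$;
\item $T$ is of ray type and $R=i\mu z+O(1)$ at infinity, with $\mu\in\bR\setminus\{0\}$;
\item $T$ belongs to Family II with $\nu<2$, and $R=i\mu z+O(1)$ with $\mu\in\bR$ and
\begin{equation}\label{eq:mu}
\mu^2\ge\frac{(3-q)^3}{2(q-1)},\qquad q=\sqrt{1+2\nu^2},
\end{equation}
where equality is allowed only if $R$ is a polynomial.
\end{enumerate}
\end{theorem}

For unbounded sets we need one more notion.

\begin{definition}\label{def:funnel}
Let $R=\lambda z+O(1)$ at infinity, with $\lambda>0$. Suppose that a solution of $\varphi'=R(\varphi)$ is holomorphic near a closed strip $0\le\Im\zeta\le\eta$, where $0<\eta<\infty$, and that
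\begin{enumerate}[label=\rm(F\arabic*)]
\item uniformly in the strip, $\varphi$ tends to $\infty$ as $\Re\zeta\to+\infty$, and to a zero $\alpha\in\bC$ of $R$ as $\Re\zeta\to-\infty$;
\item $\Im R'(\varphi)\le0$ on the lower edge and $\Im R'(\varphi)\ge0$ on the upper edge.
\end{enumerate}
Then the image $F$ of the open strip is called a \emph{funnel} of $R$, of \emph{width} $\eta$.
\end{definition}

The curvature of a trajectory of $R$ has the sign of $\Im R'$. So a funnel is a band of trajectories running from $\alpha$ to $\infty$ whose two sides bend away from it.

\begin{theorem}\label{th:main}
An operator \eqref{eq:T} of order $k\ge2$ has a non-trivial invariant set if and only if it satisfies one of the conditions {\rm(a)--(d)} or one of the following:
\begin{enumerate}[label=\rm(\alph*),start=5]
\item $T$ is of ray type and $R$ is constant;
\item $T$ is of ray type, $R=\lambda z+O(1)$ with $0<\lambda\le1/a$, and $R$ has a funnel containing no root of $Q_mQ_k$. Here $\lambda=1/a$ is allowed only if $R$ is not a polynomial.
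\end{enumerate}
\end{theorem}

In particular, if $k-m\ge3$, then the only invariant set is $\bC$, except for the point $\{\alpha\}$ in case (b).

\begin{example}
Let $R=z(z+1)/(z+2)$. Its trajectories lie on level curves of $\arg\frac{z^2}{z+1}$, and $R'=1-2(z+2)^{-2}$. In the right half-plane $\Im R'$ has the sign of $\Im z$, so the part of this half-plane where $|\arg\frac{z^2}{z+1}|<\frac\pi4$ is a funnel. Hence $z(z+1)D^2+(z+2)D$ has a non-trivial invariant set. The operator $z(z+1)D^3+(z+2)D^2$ has none, because $\lambda=1>1/a$.
\end{example}

In view of Theorem A one would like to replace the funnel in (f) by an algebraic condition on the coefficients. This is impossible.

\begin{theorem}\label{th:nonalg}
For every $k\ge2$ there is an $N$ with the following property. Among the operators of order $k$ with coefficients of degree at most $N$, those having a non-trivial invariant set do not form a real semi-algebraic set.
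\end{theorem}

In \S\ref{sec:initial} a local argument disposes of all operators except Family I and those of order two. In \S\ref{sec:second} a global argument reduces the latter to Family II. In \S\ref{sec:field} we study the vector field $R$ and prove Theorem~\ref{th:compact}. Theorem~\ref{th:main} is proved in \S\ref{sec:funnels} and Theorem~\ref{th:nonalg} in \S\ref{sec:nonalg}. We do not use Theorem A, but several ideas in \S\S\ref{sec:field}--\ref{sec:funnels} come from \cite{AHNST,AHNST2}, as indicated there.

\section{Initial facts and local rigidity}\label{sec:initial}

\begin{notation}
From now on $k\ge2$, $S$ is a non-trivial invariant set and $X=\bC\setminus S$. We put $\ell=k-m$ and denote by $Z$ the set of roots of $Q_mQ_k$. Affine changes of the variable preserve invariance and will be used freely.
\end{notation}

\subsection{Roots of the coefficients and finite sets}
The first lemma is proved as in order one.

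\begin{lemma}\label{le:Z}
We have $Z\subset S$. If $\ell=0$, every non-empty closed set containing $Z$ is invariant.
\end{lemma}

\begin{proof}
Fix $u\in S$. Since $\Phi(z,u,m)=Q_m(z)(z-u)^\ell$, the polynomial $Q_m$ has no roots in $X$. Since $t^{-\ell}\Phi\to Q_k$ as $t\to\infty$, the same is true of $Q_k$ by Hurwitz's theorem. If $\ell=0$, then $\Phi=Q_k$.
\end{proof}

\begin{lemma}\label{le:finite}
Let $\ell\ge1$. A finite invariant set exists if and only if {\rm(b)} holds, and it is then equal to $\{\alpha\}$.
\end{lemma}

\begin{proof}
Let $S$ be finite and $u\in S$. Only finitely many monic polynomials of bounded degree have all their roots in $S$. So for one of them, say $G$, the polynomial $\Phi(\cdot,u,t)$ is a constant multiple of $G$ for infinitely many $t$. The polynomials $(t-m)_{j-m}$ are linearly independent, hence $Q_j(z)(z-u)^{k-j}=c_jG(z)$ for all $j$, with constants $c_j$.

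In particular $Q_k/Q_m=(c_k/c_m)(z-u)^\ell$, which determines $u$. Thus $S$ is a point $\{\alpha\}$ and $G$ is a power of $z-\alpha$. For such an operator $\Phi(z,\alpha,t)=G(z)\sum_jc_j(t-m)_{j-m}$, and both directions follow.
\end{proof}

\subsection{Tangent vectors}
Call $x\in\bC$ \emph{tangent} to $S$ at $u$ if $S$ contains points $u+\eps x+o(\eps)$ as $\eps\downarrow0$. Call $u\in\partial S$ \emph{accessible} if it lies on the boundary of an open disk contained in $X$. At such a point all tangent vectors lie in a closed half-plane, whose boundary is parallel to the tangent line of the disk. Accessible points are dense in $\partial S$, since a point of $S$ nearest to a given point of $X$ is accessible.

\begin{proposition}\label{pr:local}
Let $\ell\ge2$ and let $S$ be infinite. Then $k=2$, $m=0$ and $Q_1\not\equiv0$. Moreover, put
\[
A=Q_1/Q_0,\qquad B=Q_2/Q_0,\qquad \kappa=A^2/B,
\]
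and let $Z_1$ be the set of roots of $Q_0Q_1Q_2$. Then $\kappa>0$ on the infinite set $\partial S\setminus Z_1$. At an accessible point $u\notin Z_1$, the tangent line of the disk is parallel to $\sqrt{B(u)}$.
\end{proposition}

\begin{proof}
If $\partial S$ were finite, its complement would be connected, and $S$ would be finite or equal to $\bC$. So there are infinitely many accessible points. Let $u\notin Z$ be one of them. As $\eps\downarrow0$,
\[
\eps^{-\ell}\,\Phi(u+\eps x,u,m\pm\eps^\ell)\longrightarrow Q_m(u)x^\ell\pm(-1)^{\ell-1}(\ell-1)!\,Q_k(u)
\]
locally uniformly in $x$. By Hurwitz's theorem the roots of the limit are tangent to $S$ at $u$. The plus sign is always permitted, and the minus sign is permitted if $m\ge1$. If $\ell\ge3$, or if $\ell=2$ and $m\ge1$, these roots do not lie in a closed half-plane bounded by a line through $0$. Hence $k=2$ and $m=0$, and both vectors $\pm\sqrt{B(u)}$ are tangent. They must therefore be parallel to the tangent line of the disk.

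If $Q_1\equiv0$, then $\eps^{-2}\Phi(u+\eps x,u,1+\eps^2)\to Q_0(u)x^2+Q_2(u)$. So $\pm i\sqrt{B(u)}$ are tangent too, which is impossible. Thus $Q_1\not\equiv0$, and we may take $u\notin Z_1$. Now
\[
\eps^{-1}\Phi(u+\eps x,u,1\pm\eps)\longrightarrow Q_1(u)x\pm Q_2(u),
\]
so $\pm B(u)/A(u)$ are tangent. They must be parallel to $\sqrt{B(u)}$, which means that $\kappa(u)>0$. By density $\kappa\geq0$ on $\partial S\setminus Z_1$, and $\kappa$ does not vanish there.
\end{proof}

\section{Operators of order two}\label{sec:second}

Proposition~\ref{pr:local} leaves open the possibility that $\kappa$ is non-constant and $\partial S$ lies on the algebraic curve $\Im\kappa=0$. We now exclude it.

\begin{proposition}\label{pr:II}
If $\ell\ge2$ and $S$ is infinite, then $T$ belongs to Family II.
\end{proposition}

\subsection{Square roots of the exponents}
We keep the notation of Proposition~\ref{pr:local}. For $z\in X$ and $u\in S$, the polynomial
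\begin{equation}\label{eq:quad}
\frac{\Phi(z,u,t)}{Q_2(z)}=t^2-\Bigl(1+\frac{(u-z)A(z)}{B(z)}\Bigr)t+\frac{(u-z)^2}{B(z)}
\end{equation}
has no root $t\ge0$. So its roots are $\tau_1^2,\tau_2^2$ with $\tau_1,\tau_2$ in the open upper half-plane $\bH$. The functions $\sigma=\tau_1+\tau_2$ and $p=\tau_1\tau_2$ are continuous on $X\times S$ and holomorphic in $z$. Put
\[
\beta_u(z)=\frac{u-z}{p},\qquad \nu_u(z)=\frac{A(z)}{\beta_u(z)} .
\]
Comparing coefficients in \eqref{eq:quad} gives
\begin{equation}\label{eq:sigma}
\beta_u^2=B,\qquad \nu_u^2=\kappa,\qquad \sigma^2=1+(2+\nu_u)\,p .
\end{equation}
We also have the identity
\begin{equation}\label{eq:imag}
\Im(p\bar\sigma)=|\tau_1|^2\Im\tau_2+|\tau_2|^2\Im\tau_1 .
\end{equation}

\begin{lemma}\label{le:tau}
Let $\tau_1,\tau_2\in\overline\bH$, with sum $\sigma$ and product $p$. If $\sigma^2=1-cp$ for some $c>0$, then $\tau_1$ and $\tau_2$ are real.
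\end{lemma}

\begin{proof}
Otherwise $\Im\sigma>0$ and $\sigma+cp/\sigma=1/\sigma$. By \eqref{eq:imag} the left side has positive imaginary part. The right side has negative imaginary part.
\end{proof}

In particular, $\nu_u$ takes no value in $(-\infty,-2)$ on $X$.

\subsection{Proof of Proposition~\ref{pr:II}}
If $\kappa$ is constant, it is positive and we are done. Assume that it is not constant.

Fix a component $X_0$ of $X$. On $X_0$ the function $\beta_u$ is one of the two square roots $\pm\beta$ of $B$, and it depends continuously on $u$. Therefore $S$ is the disjoint union of the closed sets $S^\pm=\{u\in S:\beta_u=\pm\beta\text{ on }X_0\}$. Put $\nu=A/\beta$ on $X_0$.

\medskip\noindent
\emph{Step 1: if $S^+\ne\emptyset$, then $S^+$ lies on a line, and $S^-$ contains a segment of this line on which $A^2/B$ is positive and $\sqrt B$ is parallel to the line.}

The set $\nu(X_0)$ is open and misses $(-\infty,-2)$. Each of its boundary points $c$ satisfies $c^2=\kappa(z_*)$ for some $z_*\in\partial X_0\cup\{\infty\}$. By Proposition~\ref{pr:local}, all but finitely many such $c$ are real. Hence $\nu(X_0)$ contains all but finitely many points of the upper or of the lower half-plane.

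Choose $c<-2$ such that $c^2$ is neither a critical value of $\kappa$ nor a value taken on $Z_1\cup\{\infty\}$. There are $z_n\in X_0$ with $\nu(z_n)\notin\bR$, $\nu(z_n)\to c$ and $z_n\to z_*\in\bC\setminus Z_1$. Let $U$ be a neighborhood of $z_*$ which misses $Z_1$ and is mapped conformally by $\kappa$ onto a small disk centered at $c^2$. Put $J=U\cap\kappa^{-1}(\bR)$.

The two components of $U\setminus J$ miss $\partial S$. One of them, $U'$, contains infinitely many $z_n$ and so lies in $X_0$. Continue $\beta$ and $\nu$ from $U'$ to $U$. Then $\nu(z_*)=c$, and $\nu<-2$ on $J$ if the disk is small enough. Hence $J$ misses $X_0$, so $J\subset\partial S$. Every point of the analytic arc $J$ is accessible from $U'$. By Proposition~\ref{pr:local}, $\beta(z)$ is parallel to the tangent line of $J$ at each $z\in J$.

Let $u\in S^+$ and $z\in J$. Approach $z$ from $U'$, pass to the limit in \eqref{eq:sigma} and apply Lemma~\ref{le:tau}. We find that $p=(u-z)/\beta(z)$ is real. Thus every tangent line of $J$ passes through $u$. It follows that $J$ is a straight segment and that its line contains $S^+$.

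It remains to show that $J\subset S^-$. Suppose that $u\in J\cap S^+$, and let $z\to u$ in $U'$ along the normal to $J$. Then $p\to0$ and $\Re p=o(|p|)$. Along a sequence $\sigma$ tends to some $\varepsilon\in\{\pm1\}$, and \eqref{eq:sigma} gives
\[
\sigma-\varepsilon\sim\tfrac12\bigl(2+\nu(u)\bigr)\,\varepsilon p,\qquad p/\sigma\sim\varepsilon p .
\]
Since $2+\nu(u)<0$, the numbers $\Im\sigma$ and $\Im(p/\sigma)$ eventually have opposite signs. But both are positive, the second by \eqref{eq:imag}. This completes Step 1.

\medskip\noindent
\emph{Step 2: the contradiction.}
Step 1 also holds with the signs exchanged. So both $S^+$ and $S^-$ are non-empty, and they lie on one line. As they are closed and disjoint, some interval of this line lies in $X$ and has one endpoint in each of them. After an affine change of variable,
\[
S\subset\bR,\qquad 0\in S^+,\qquad 1\in S^-,\qquad (0,1)\subset X .
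\]
In particular $X=X_0$. Both $B$ and $A^2/B$ are positive on a real segment, so $A$ and $B$ are real rational functions.

For $z\in(0,1)$ and $u\in S$ the polynomial \eqref{eq:quad} is real. Its roots are either both negative or complex conjugate. In both cases $p<0$ and $\sigma^2<0$. Taking $u=0$ and $u=1$ in \eqref{eq:sigma}, we get
\[
0<\beta<(2+\nu)z,\qquad \beta<(2-\nu)(1-z)\qquad\text{on }(0,1).
\]
Hence $|\nu|<2$ and $\beta<4z$ on $(0,1)$. Recall that $\beta^2$ and $\nu^2$ are rational. So, as $z\to0$ in $\bC\setminus(-\infty,0]$,
\[
\beta\sim bz^{n/2},\qquad \nu\to2\cos\theta,
\]
with $b>0$, an integer $n\ge2$ and $\theta\in[0,\pi]$. If $n=2$, then $b\le2+2\cos\theta$, so $\theta<\pi$. Thus $2\theta/n<\pi$ in every case.

Put $z=t^{-2/n}x$ and let $t\to+\infty$. Locally uniformly for $x\in\bC\setminus(-\infty,0]$,
\[
\frac{\Phi(z,1,t)}{Q_0(z)}=t(t-1)\beta^2+t\nu\beta\,(z-1)+(z-1)^2\longrightarrow b^2x^n-2b\cos\theta\;x^{n/2}+1 .
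\]
The limit vanishes at $x=b^{-2/n}e^{2i\theta/n}\notin(-\infty,0]$. By Hurwitz's theorem, for large $t$ the polynomial $\Phi(\cdot,1,t)$ has a root near $0$ outside $(-\infty,0]$. This root lies in $X$, which contradicts invariance. \qed

\section{The vector field and compact invariant sets}\label{sec:field}

By \S\S\ref{sec:initial}--\ref{sec:second}, it remains to study infinite invariant sets for Families I and II. In this section $T$ belongs to one of these families and $S$ is infinite. We write $R\sim\lambda z^\gamma$ at infinity. All zeros and poles of $R$ in $\bC$ belong to $Z$.

\subsection{Associated curves}
Put $f_v(z)=z+vR(z)$. For $z\notin Z$, the equation $\Phi(z,u,t)=0$ has a solution $t\ge0$ if and only if $u=f_v(z)$ for some $v$ in a fixed set $V\subset\bC$.

For Family I we have $\Phi=(t-k+1)Q_k+(z-u)Q_{k-1}$, so $V=[-a,\infty)$. For Family II, $V$ consists of the roots of
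\[
v^2-\nu tv+t(t-1)=0,\qquad t\ge0 .
\]
A real $v$ is such a root exactly when $1+\nu v\ge2|v|$. The discriminant in $v$ is $t\bigl(4-(4-\nu^2)t\bigr)$. Therefore $V=[-a,\infty)$ if $\nu\ge2$. If $\nu<2$, then $V=[-a,\frac1{2-\nu}]\cup\Gamma$, where
\[
\Gamma=\Bigl\{v:\ \Re v=\tfrac{\nu t}2,\ |v|^2=t(t-1)\text{ for some }t\ge\tfrac4{4-\nu^2}\Bigr\}.
\]
This is a branch of a hyperbola with asymptotic directions $e^{\pm i\arccos(\nu/2)}$. In all cases $V$ is connected and contains $[-a,a]$.

By Lemma~\ref{le:Z}, \emph{a non-empty closed set is invariant if and only if it contains $Z$ and its complement is mapped into itself by every $f_v$ with $v\in V$.} Each component of the complement is then mapped into itself. For $V=[0,\infty)$ this is the criterion by associated rays from \cite{AHNST}. The new feature is that $V$ contains negative numbers.

\begin{lemma}\label{le:flow}
The poles of $R$ are interior points of $S$. A trajectory of $\dot z=R(z)$ which meets $X$ lies in $X$ for its whole interval of existence.
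\end{lemma}

\begin{proof}
Let $0$ be a pole of order $n$. Choose a disk $\Delta$ around it so small that $|u-z|<a|R(z)|$ for all $u,z\in\Delta$. If $z\in X\cap\Delta$, then the line $z+\bR\,R(z)$ misses $S\cap\Delta$. Since $0\in S$, it follows that $S$ contains $\{z\in\Delta:z/R(z)\in\bR\}$. This set contains $2n+2\ge4$ arcs leaving $0$ at equal angles. Every line passing close enough to $0$ meets one of them. So $X$ has no points near $0$.

Let $u\in S$ not be a pole. For small real $v$ the equation $f_v(z)=u$ has a solution $z=u-vR(u)+O(v^2)$, and this solution lies in $S$. Thus both $R(u)$ and $-R(u)$ are tangent to $S$ at $u$. By Nagumo's theorem \cite{Na}, if a locally Lipschitz field on an open set is tangent to a relatively closed subset at each of its points, then forward trajectories cannot leave that subset. Apply this to $R$ and to $-R$.
\end{proof}

Invariance under the flow in one direction, and convexity of the trajectories lying in the boundary, appear in order one in \cite{AHNST,AHNST2}. Here the flow acts in both directions, so $X$ is a union of strips.

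\begin{lemma}\label{le:strip}
Let $\gamma\le1$ and $z_0\in X$. The solution of $\varphi'=R(\varphi)$, $\varphi(0)=z_0$, is holomorphic near the closure of a strip
\[
\Sigma=\{y_-<\Im\zeta<y_+\},\qquad -\infty\le y_-<0<y_+\le\infty,
\]
such that $\varphi(\Sigma)\subset X$ and $\varphi(\partial\Sigma)\subset S$. On each edge that is present, the corresponding inequality in {\rm(F2)} holds.
\end{lemma}

\begin{proof}
The set $\overline X$ contains no poles, and $|R|\le C(1+|z|)$ on it. So the real flow is complete on $\overline X$, and it preserves $X$ and $\partial X$. Let $(y_-,y_+)$ be the maximal interval on which $\varphi(iy)$ exists and stays in $X$. At a finite endpoint $\varphi(iy)$ is still defined and lies in $\partial X$. The real flow now extends $\varphi$ to a neighborhood of $\overline\Sigma$. Being non-constant, $\varphi$ avoids the zeros of $R$, so $\varphi'\ne0$.

Let $\zeta_0$ lie on the lower edge. For $\zeta$ near $\zeta_0$ and small $v\ge0$, the local inverse of $\varphi$ gives
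\[
\varphi^{-1}\bigl(f_v(\varphi(\zeta))\bigr)=\zeta+v-\tfrac12R'(\varphi(\zeta))\,v^2+O(v^3).
\]
If $\zeta\in\Sigma$, this path cannot meet the edge, because $f_v(X)\subset X$. So it stays above the edge. Letting $\zeta\to\zeta_0$ gives $\Im R'(\varphi(\zeta_0))\le0$. The upper edge is treated in the same way.
\end{proof}

\subsection{Case $\gamma\le0$}

\begin{proposition}\label{pr:neg}
For $\gamma\le0$ an infinite non-trivial invariant set exists if and only if {\rm(e)} holds. No such set is compact.
\end{proposition}

\begin{proof}
Take $\varphi$ as in Lemma~\ref{le:strip}. Since $R$ is bounded on $\overline X$, the harmonic function $G=\log|\varphi'|$ is bounded above on $\overline\Sigma$. Writing $\zeta=s+iy$, we have $\partial_yG=-\Im R'(\varphi)$. So the outward normal derivative of $G$ on the edges is non-positive. Repeated even reflection in the edges therefore extends $G$ to a subharmonic function on $\bC$ which is bounded above. Such a function is constant. Hence $|R|$ is constant on an open set, and $R$ is constant.

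The maps $f_v$ are now translations. If $T$ is of ray type, $V$ generates the additive semigroup $\bR$. The invariant sets are then the non-empty closed unions of lines parallel to $R$ which contain $Z$. Otherwise $V$ generates $\bC$, and $X$ is empty.
\end{proof}

\subsection{Case $\gamma\ge1$}
The next proof adapts the analysis of directions at infinity from \cite[\S5]{AHNST}.

\begin{proposition}\label{pr:pos}
Let $\gamma\ge1$. Then $\gamma=1$. If $S$ is not compact, then $T$ is of ray type and $0<\lambda\le1/a$.
\end{proposition}

\begin{proof}
Suppose that $S$ is compact and $\gamma\ge2$. For $u\in S$ the function $(u-z)/R(z)$ vanishes at infinity. So it takes values in $[-a,a]$ at arbitrarily large $z$, which contradicts invariance.

Now let $S$ be unbounded, and let $X_0$ be a component of $X$. Let $\Theta$ be the set of directions $\theta$ such that $X_0$ contains a sector $\{|z|>r,\ |\arg z-\theta|<\eps\}$. Let $I=\arg R(X_0)$, an open connected subset of the circle. Let $\omega$ be an asymptotic direction of $V$. We claim that
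\begin{equation}\label{eq:dir}
I+\arg\omega\subset\Theta,\qquad \gamma\Theta+\arg\lambda\subset I .
\end{equation}
The second inclusion follows from $R\sim\lambda z^\gamma$. For the first, take $z_0\in X_0$. Since $f_v/v\to R$ as $v\to\infty$, Rouch\'e's theorem gives a disk $\Delta$ around $R(z_0)$ such that $v\Delta\subset f_v(X_0)\subset X_0$ for all large $v\in V$. These disks cover a sector around the direction of $\omega R(z_0)$.

As $S$ is unbounded, $\Theta$ is not the whole circle. So $I$ is a proper open arc. By \eqref{eq:dir} it is mapped into itself by $\theta\mapsto\gamma(\theta+\arg\omega)+\arg\lambda$. This forces $\gamma=1$ and $\lambda\omega>0$. Thus $V$ has only one asymptotic direction, so $T$ is of ray type. Moreover $\lambda>0$ and $\Theta=I$.

If $1+\lambda v<0$ for some $v\in V$, then $f_v\sim(1+\lambda v)z$ gives $\Theta+\pi\subset\Theta$. This is impossible for a proper open arc. Hence $a\lambda\le1$.
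\end{proof}

When $\gamma=1$ we use the linearizing coordinate
\[
\psi(z)=\exp\Bigl(\lambda\int\frac{dz}{R}\Bigr)=z+O(1),\qquad R\psi'=\lambda\psi .
\]
It maps a punctured neighborhood of $\infty$ conformally onto the exterior of a disk of some radius $r_0$.

\begin{proof}[Proof of Theorem~\ref{th:compact}]
Lemmas~\ref{le:Z} and~\ref{le:finite} account for (a) and (b). By Propositions~\ref{pr:II}, \ref{pr:neg} and~\ref{pr:pos}, it remains to decide when an operator in Family I or II with $\gamma=1$ has an infinite compact invariant set.

\smallskip\noindent
\emph{Necessity.} Let $\Omega$ be the unbounded component of $X$ together with $\infty$. It is a hyperbolic domain. If $v\in V$ and $1+\lambda v\ne0$, then $f_v$ is a self-map of $\Omega$ fixing $\infty$, with multiplier $1/(1+\lambda v)$. By the Schwarz lemma and continuity in $v$,
\begin{equation}\label{eq:schwarz}
|1+\lambda v|\ge1\qquad\text{for all }v\in V .
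\end{equation}
Taking $v\in[-a,a]$ gives $\lambda=i\mu$ with $\mu$ real. For ray type this is (c).

Otherwise we apply \eqref{eq:schwarz} on $\Gamma$, which is symmetric about the real axis. There it is equivalent to $\mu^2|v|^4\ge4(\Im v)^2$, that is, to
\[
\mu^2\ge g(t)=\frac{4(t-1)-\nu^2t}{t(t-1)^2}\qquad\text{for all }t\ge\frac4{4-\nu^2}.
\]
The function $g$ vanishes at both ends of this interval and is positive inside. With $s=t-1$, its critical points satisfy $(4-\nu^2)s^2+2(1-\nu^2)s-\nu^2=0$. The positive root is $s=(q-1)/(3-q)$, and there $g=(3-q)^3/(2(q-1))$. This gives \eqref{eq:mu}.

Suppose that equality holds. Then $|1+\lambda v|=1$ for some $v\in\Gamma$. The maps of the real flow of $R$ are also self-maps of $\Omega$ fixing $\infty$ with multipliers of modulus one. On the universal cover of $\Omega$ all these maps lift to rotations about one point. So $f_v$ commutes with the flow, which gives $f_v'R=R\circ f_v$. At a pole of $R$ of order $n$, the two sides have poles of orders $2n+1$ and $n$. Hence $R$ has no poles, and (d) holds.

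\smallskip\noindent
\emph{Sufficiency.} Under (c) or (d), inequality \eqref{eq:schwarz} holds. If $R=i\mu(z-\alpha)$, every large closed disk centered at $\alpha$ is therefore invariant.

Let $R$ not be a polynomial. As in \cite[\S6.3]{AHNST}, for large $r$ the curve $|\psi|=r$ is a closed convex trajectory. Let $K_r$ be the compact region that it bounds, with $r$ so large that $Z\subset K_r$. If $z\notin K_r$, the line $z+\bR\,R(z)$ is tangent to a larger such curve and so misses $K_r$. This settles all real $v$.

In case (d) the inequality \eqref{eq:mu} is strict. So there are $\delta,C>0$ such that $|1+\lambda v|\ge1+\delta$ and $|v|\le C|1+\lambda v|$ on $\Gamma$. Consequently $|f_v(z)|\ge(1+\delta)(|z|-C')$ for large $z$, with $C'$ independent of $v\in\Gamma$. Since $|z|=r+O(1)$ on $\partial K_r$, the set $K_r$ is invariant for large $r$.
\end{proof}

\section{Funnels and the criterion for non-trivial sets}\label{sec:funnels}

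In this section $R=\lambda z+O(1)$ with $\lambda>0$, and $\zeta=s+iy$.

\begin{lemma}\label{le:inj}
Suppose that $R$ has a pole in $\bC$. Let a solution of $\varphi'=R(\varphi)$ be holomorphic near a closed horizontal strip of finite width $\eta$. Assume that it tends to $\infty$ as $s\to+\infty$ along some horizontal line of the strip. Then there is a $C\ne0$ such that $\varphi=\psi^{-1}(Ce^{\lambda\zeta})$ wherever $|Ce^{\lambda\zeta}|>r_0$. Moreover $\lambda\eta<2\pi$, and $\varphi$ is injective on the closed strip.
\end{lemma}

\begin{proof}
The formula holds far to the right on the given line, and extends by analytic continuation. If $\varphi(\zeta_1)=\varphi(\zeta_2)$, then $\varphi(\zeta_1+s)=\varphi(\zeta_2+s)$ for all $s>0$, so $e^{\lambda\zeta_1}=e^{\lambda\zeta_2}$.

If $\lambda\eta\ge2\pi$, it follows that $\varphi=g(e^{\lambda\zeta})$, where $g$ is holomorphic and injective on $\bC\setminus\{0\}$ and has a pole at $\infty$. Then $g$ is affine and $R$ is a polynomial, contrary to assumption. So $\lambda\eta<2\pi$, and injectivity follows.
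\end{proof}

By this lemma, if $R$ has a pole, then every funnel is a Jordan domain on the Riemann sphere. Its boundary consists of $\alpha$, $\infty$ and the images of the two edges. Its closure contains no pole of $R$ in $\bC$.

The next result is the key step. The local condition (F2) already controls long tangent segments in both directions.

\begin{proposition}\label{pr:funnel}
If $R$ has a pole in $\bC$ and $F$ is a funnel of $R$, then $f_v(F)\subset F$ for all $v\ge-1/\lambda$.
\end{proposition}

\begin{proof}
Rotate the plane so that $C>0$ in Lemma~\ref{le:inj}. Subscripts $+$ and $-$ denote restrictions to the upper and lower edges, viewed as functions of $s$. Let $\theta$ be the branch of $\arg\varphi'$ with $\theta-\lambda y\to0$ as $s\to+\infty$. We have $\partial_s\theta=\Im R'(\varphi)$. By (F2), $\theta_+$ is non-decreasing with limit $\lambda\eta$, and $\theta_-$ is non-increasing with limit $0$. By the Cauchy--Riemann equations,
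\[
\frac{d}{ds}\int_0^\eta\log|\varphi'(s+iy)|\,dy=\theta_+-\theta_- .
\]
The right side is non-decreasing, and by (F1) the integral tends to $-\infty$ as $s\to-\infty$. So the right side is positive:
\begin{equation}\label{eq:theta}
0\le\theta_-<\theta_+\le\lambda\eta .
\end{equation}
In particular the limits $\theta_-(-\infty)\le\theta_+(-\infty)$ exist.

Fix $u\notin\overline F$ which is not on the two lines through $\alpha$ with directions $\theta_\pm(-\infty)$. Let $\Lambda$ be the branch of $\arg(\varphi-u)$ with $\Lambda-\lambda y\to0$ as $s\to+\infty$. It is a bounded harmonic function with a single limit as $s\to-\infty$. Put
\[
w=\frac{\varphi-u}{\varphi'},\qquad \chi=\Lambda-\theta=\arg w .
\]
Then $\chi_\pm(+\infty)=0$ and $\chi_+(-\infty)\le\chi_-(-\infty)$. By the choice of $u$, neither of the last two limits is a multiple of $\pi$. Since $(\log(\varphi-u))'=1/w$, we have
\begin{equation}\label{eq:chi}
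\partial_s\Lambda=-\frac{\sin\chi}{|w|},\qquad
\chi_+'\le-\frac{\sin\chi_+}{|w|},\qquad
\chi_-'\ge-\frac{\sin\chi_-}{|w|}.
\end{equation}
Compare with the constant solutions $j\pi$, $j\in\mathbb Z$, of the corresponding differential equation. It follows that each of the inequalities
\[
\chi_+\le j\pi,\qquad\chi_+<j\pi,\qquad\chi_-\ge j\pi,\qquad\chi_->j\pi,
\]
once true, remains true for all larger $s$.

\smallskip\noindent
\emph{We claim that $w\notin(-\infty,1/\lambda)$ on the edges.}
The limits at $+\infty$ give $\chi_+>-\pi$ and $\chi_-<\pi$ everywhere. Hence $-\pi<\chi_+(-\infty)\le\chi_-(-\infty)<\pi$. This in turn gives $\chi_+<\pi$ and $\chi_->-\pi$ everywhere. So $w$ is never negative on the edges, and it is never zero.

Suppose that $w(\zeta_1)>0$ at a point $\zeta_1=s_1+i\eta$ of the upper edge, so that $\chi_+(s_1)=0$. Then $\chi_+\ge0$ before $s_1$ and $\chi_+\le0$ after $s_1$. By \eqref{eq:chi}, $\Lambda_+$ attains its minimum at $s_1$. By \eqref{eq:theta}, this minimum is $\theta_+(s_1)\le\lambda\eta$. Also $\chi_-(-\infty)\ge\chi_+(-\infty)>0$. So $\chi_->0$ everywhere, and $\Lambda_-=\chi_-+\theta_->0$. Therefore the bounded harmonic function
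\[
\Lambda-\Lambda(\zeta_1)+\lambda(\eta-y)
\]
is non-negative on both edges, and hence in the whole strip. It vanishes at $\zeta_1$, so its $y$-derivative there is non-positive. This says that $1/w(\zeta_1)=\partial_y\Lambda(\zeta_1)\le\lambda$. The lower edge is reduced to the upper one by complex conjugation. The claim is proved.

\smallskip
Let $v>-1/\lambda$. The function
\[
\frac{f_v(z)-u}{z-u}=1+\frac{vR(z)}{z-u}
\]
is holomorphic near the closure of $F$ in the sphere. It equals $1$ at $\alpha$, $1+\lambda v$ at $\infty$, and $1+v/w$ on the two sides. By the claim it has no zeros on $\partial F$. So its number of zeros in $F$ does not depend on $v$, and for $v=0$ there are none. (A similar passage from the boundary to the interior is used in \cite[\S3]{AHNST}.) Hence $u\notin f_v(F)$.

The admissible points $u$ are dense outside $\overline F$, and $f_v$ is an open map. So $f_v(F)\subset\overline F$. By continuity this also holds for $v=-1/\lambda$, where $f_v$ is still non-constant because $R$ has a pole. Finally, $f_v(F)$ is open and the interior of $\overline F$ is $F$.
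\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:compact} and Propositions~\ref{pr:II}, \ref{pr:neg} and~\ref{pr:pos}, only one case remains: $T$ is of ray type, $R=\lambda z+O(1)$ with $0<\lambda\le1/a$, and we ask for a non-compact non-trivial invariant set.

Let $R=\lambda(z-\alpha)$. If $\lambda=1/a$, then $f_{-a}\equiv\alpha\in Z$, so no such set exists. If $\lambda<1/a$, take a thin open sector with vertex $\alpha$ which misses $Z$. It is a funnel, and its complement is invariant.

Now let $R$ have a pole. If a funnel $F$ misses $Z$, then $\bC\setminus F$ is invariant by Proposition~\ref{pr:funnel}.

Conversely, let $X_0$ be a component of $X$. It contains a ray, so we can choose $z_0\in X_0$ so large that its forward trajectory tends to $\infty$. Take $\varphi$ and $\Sigma$ as in Lemma~\ref{le:strip}. By Lemma~\ref{le:inj}, $\Sigma$ has finite width, $\varphi$ is injective, and $\varphi\to\infty$ uniformly as $s\to+\infty$. Condition (F2) holds, and $\varphi(\Sigma)$ misses $Z$. It remains to examine the left end.

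The regions $\{|\psi|>r\}$ with $r>r_0$ are forward invariant under the flow. For large $r$ such a region misses the image of the segment $s=0$, and therefore the image of the left half of $\Sigma$. So $\varphi$ is bounded on that half. By injectivity, $\iint|\varphi'|^2$ over that half is finite. The gradient of $\log|\varphi'|$ has length $|R'(\varphi)|$, which is bounded. Hence $R(\varphi)=\varphi'\to0$ uniformly as $s\to-\infty$. The cluster set of $\varphi$ at the left end is connected and consists of zeros of $R$, so it is one point. Thus (F1) holds and $\varphi(\Sigma)$ is a funnel.
\end{proof}

\begin{remark}
In the last argument the boundary of the funnel in $\bC$ lies in $S$, so the funnel is all of $X_0$. Hence in case (f), with $R$ not a polynomial, the invariant sets are exactly the complements of unions of funnels missing $Z$. The minimal one is the complement of the union of all such funnels.
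\end{remark}

\section{Non-existence of an algebraic criterion}\label{sec:nonalg}

Put $\xi=z/(z+1)$ and
\[
R(z)=z-\delta\,(\xi-i\eps\xi^2).
\]
We first fix a small $\eps>0$ and then take $\delta>0$ sufficiently small.

\begin{lemma}\label{le:example}
The field $R$ has a funnel, and no arc of a non-constant trajectory of $R$ lies on a real algebraic curve.
\end{lemma}

\begin{proof}
We have $R'=1-\delta(1-2i\eps\xi)(z+1)^{-2}$. On the sector $W=\{\frac\pi6\le\arg z\le\frac\pi3\}$,
\[
c\min(|z|,1)\le2\arg(z+1)\le\tfrac{2\pi}3,\qquad|\arg(1-2i\eps\xi)|\le C\eps\min(|z|,1),
\]
with absolute constants $c,C>0$. So for small $\eps$ we have $\Im R'>0$ on $W$. In the same way $\Im R'<0$ on the mirror image of $W$.

In the right half-plane,
\[
R/z=1+O(\delta),\qquad \Im(R/z)=O\bigl(\delta\min(|z|,|z|^{-1})\bigr).
\]
Let $\varphi$ be the solution with $\varphi(0)=1$, so that $(\log\varphi)'=R(\varphi)/\varphi$. For $|y|\le\frac\pi4$ we get $\log\varphi(iy)=iy+O(\delta)$. Along the horizontal lines, $\partial_s\log|\varphi|\ge\frac12$, and the total variation of $\arg\varphi$ is $O(\delta)$. So these trajectories stay in the right half-plane and run from $0$ to $\infty$. The two extreme ones lie in $W$ and in its mirror image. This gives a funnel.

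The form $dz/R$ has real residues at $0$ and $\infty$. Its two other poles satisfy $z+1\sim\pm\sqrt{i\eps\delta}$ as $\delta\to0$, and its residues there are asymptotic to $-(z+1)/2$. Their arguments are close to $\frac\pi4$ and $\frac{5\pi}4$. So there is a residue $\rho$ such that no positive multiple of $\rho$ is the complex conjugate of a residue.

Suppose that an arc of a trajectory lies on a real algebraic curve. Then the points $(z,\bar z)$ of a subarc lie on an irreducible complex curve. Its normalization is a compact Riemann surface with two non-constant meromorphic functions $z$ and $z^*$, where $z^*=\bar z$ on the arc. Let $\bar R$ be $R$ with conjugated coefficients. The forms $dz/R(z)$ and $dz^*/\bar R(z^*)$ both equal $ds$ on the arc, so they coincide. At a point lying over the pole with residue $\rho$, the first form has residue $n\rho$ with $n\ge1$. Every non-zero residue of the second form is a positive multiple of the conjugate of a residue of $dz/R$. This is a contradiction.
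\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonalg}]
By Lemma~\ref{le:inj}, a funnel of $R$ of width $\eta$ contains a sector of $\{|\psi|>r_0\}$ with opening $\eta$, whose sides lie on the sides of the funnel. Suppose that there were funnels of arbitrarily small width. Then the sides of these sectors would accumulate on a ray $\arg\psi=\mathrm{const}$. By (F2), this ray would be an arc of a trajectory on which $\Im R'=0$. It would thus be straight in the $z$-plane, contradicting Lemma~\ref{le:example}. So the widths are bounded below. Consequently some finite subset of the circle $|\psi|=2r_0$, with $n$ points say, meets every funnel.

Write $R/(k-1)=Q/P$ with $P,Q$ coprime. This field has the same funnels as $R$, and they contain no roots of $PQ$. For $c\in\bC^n$ put
\[
T_c=(z-c_1)\cdots(z-c_n)\,\bigl(QD^k+PD^{k-1}\bigr).
\]
By Theorem~\ref{th:main}, $T_c$ has a non-trivial invariant set if and only if some funnel misses all the $c_j$. Let $E$ be the set of such $c$. It contains $0$, and it is not all of $\bC^n$. It suffices to show that $E$ is not semi-algebraic; then we may take $N=n+3$.

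Pass from a point of $E$ to a point outside $E$ by changing one coordinate at a time. This produces a coordinate line in $\bC^n$ which meets both $E$ and its complement. Let $Y\subset\bC$ be the part of this line outside $E$. It is the intersection of the non-empty family of funnels that miss the $n-1$ fixed coordinates. So $Y$ is a non-empty union of non-constant trajectories, and it is not dense. Hence $\partial Y$ is infinite and contains a point which is neither a zero nor a pole of $R$. The flow preserves $Y$, so $\partial Y$ contains an arc of the trajectory through this point.

If $E$ were semi-algebraic, then so would be $Y$, and $\partial Y$ would lie on a real algebraic curve. This contradicts Lemma~\ref{le:example}.
\end{proof}

\section{Outlook}\label{sec:outlook}

\noindent{\bf I.} One can weaken the definition of invariance by imposing no condition when $\Phi(\cdot,u,t)\equiv0$. This changes nothing unless such a pair $(u,t)$ with $t\geq0$ exists. If it does, new sets may appear. For $T=D^2-zD+1$ the discriminant of $\Phi$ in $z$ is $t^2u^2+4t(1-t)^2$, and $\Phi(\cdot,0,1)\equiv0$. So $\bR$ is invariant in the weaker sense only. We have not classified these additional examples.

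\smallskip\noindent{\bf II.} The rigidity in \S\ref{sec:initial} comes from exponents near $m$ and $m+1$. It does not apply when $t$ is restricted to the integers, or to $[t_0,\infty)$ with $t_0>k-1$ as in \cite{ABS}. Which operators have non-trivial invariant sets in those settings?

\end{document}
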